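\documentclass[final,leqno]{amsart}
\usepackage{amssymb,amsmath,amstext}
\newcommand{\defined}{\mathop{\,{\scriptstyle\stackrel{\triangle}{=}}}\,}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lc}{lc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Closed forms for Broyden-class matrices]{On closed-form compact representations of Broyden-class quasi-Newton matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine which members of the Broyden class have a compact representation that can be written down without a recursion. We give one formula for the whole class, including the symmetric rank-one update, in terms of two weights per update. For constant weights it is a closed form, and the matrix to be inverted has order $k+1$ after $k+1$ updates. This covers a one-parameter family containing the BFGS, DFP, SR1, and Hoshino updates. In dimension at least three, every other affine-invariant choice of the Broyden parameter $\phi$ needs order at least $2^k-1$, even when the initial matrix is a multiple of the identity. For each fixed $\phi\notin\{0,1\}$ this bound is attained. Examples show that the assumptions on invariance and dimension cannot be removed.
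\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A quasi-Newton method for minimizing $f:\Re^n\rightarrow\Re$ replaces the Hessian by a matrix $B_{k+1}$ built from an initial matrix $B_0$, steps $s_0,\dots,s_k$, and gradient differences $y_0,\dots,y_k$. When $n$ is large, this matrix is handled through a \emph{compact representation}
\begin{equation}\label{eq:compact}
B_{k+1}=B_0+\Psi_kM_k\Psi_k^T,
\end{equation}
where $\Psi_k$ has few columns. If $B_0=\gamma I$, then \eqref{eq:compact} reduces linear solves and eigenvalue computations to small dense problems.

For the Broyden-Fletcher-Goldfarb-Shanno (BFGS), Davidon-Fletcher-Powell (DFP), and symmetric rank-one (SR1) updates, $M_k$ is an explicit function of the data \cite{BNS,EJM}. Erway and Marcia \cite[Theorem 1]{EM15} obtained \eqref{eq:compact} for the Broyden convex class, that is, for any fixed parameter $\phi\in[0,1]$. Their $M_k$, however, contains the numbers $s_i^TB_is_i$. These depend on the intermediate matrices and are found by a recursion, which is rerun whenever $\gamma$ changes. It is natural to ask whether a better formula would remove the recursion.

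In this paper we answer this question for all affine-invariant choices of $\phi$. We call an identity
\begin{equation}\label{eq:closed}
B_{k+1}=E-UK^{-1}W
\end{equation}
a \emph{closed form of order $N$} if $K$ is $N\times N$ and the entries of $E$, $U$, $K$, and $W$ are affine functions of $B_0$. Their coefficients may depend on the pairs $(s_i,y_i)$ in any way. The known BFGS, DFP, and SR1 representations are closed forms of order at most $2(k+1)$.

There are two contributions. (1) Theorem~\ref{thm:rep} gives a single compact representation for the full Broyden class. It has no exceptional case, allows singular $B_i$, and confines the parameters to diagonal matrices. It is a closed form of order $k+1$ whenever
\begin{equation}\label{eq:family}
\phi_i=\frac{q_i\,s_i^Ty_i}{p_i\,s_i^TB_is_i+q_i\,s_i^Ty_i}
\end{equation}
with $p_i$ and $q_i$ independent of $B_0$. (2) Theorems~\ref{thm:lower} and~\ref{thm:exact}, which are the main results, show that every other affine-invariant choice needs exponential order. The smallest order that suffices for all pairs is as follows, where $n\ge3$ (and $n\ge k+2$ for minimality in the second row).

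\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Update & General $B_0$ & $B_0=\gamma I$\\ \hline
DFP & $0$ & $0$\\ \hline
\eqref{eq:family} with all $p_i\neq0$ (BFGS, SR1, Hoshino) & $k+1$ & $\le k+1$\\ \hline
Fixed $\phi\notin\{0,1\}$ & $2^{k+1}-1$ & $2^k-1$\\ \hline
Any other affine-invariant rule & $\ge 2^{k+1}-1$ & $\ge 2^k-1$\\ \hline
\end{tabular}
\end{center}

\medskip

The closest earlier work is by DeGuchy, Erway, and Marcia \cite{DEM}, who extend \cite{EM15}, and the inverse formula of \cite{EM17}, to real parameters that vary with the iteration. They assume that every $B_i$ is nonsingular and treat SR1 steps as a separate case, and their formula still contains $s_i^TB_is_i$. Luk\v{s}an and Vl\v{c}ek \cite{LV} also give a recursive representation of the full class. Ek and Forsgren \cite{EF} give one in terms of gradients when the steps are generated by the matrices $B_i$ themselves. Brust \cite{Brust} treats the general symmetric rank-two secant update with prescribed auxiliary vectors; for a general Broyden update, those vectors depend on $B_is_i$. A rank-one update outside the Broyden class is treated in \cite{DDK}. We know of no earlier lower bound on the order of a closed form for quasi-Newton matrices. Degree growth was used by Kung \cite{Kung} to obtain lower bounds for scalar rational recurrences, and it is the basis of the algebraic entropy of Bellon and Viallet \cite{BV}. We use the same idea; the work lies in ruling out cancellation in a matrix recurrence.

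\medskip

The paper has five sections. Section 2 fixes notation and recalls the known representations. Section 3 presents the new representation and its consequences. Section 4 contains the lower bound, the exact orders, and the examples. Section 5 has concluding remarks. Appendix A recovers the formula of \cite{EM15} from Theorem~\ref{thm:rep}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Known compact formulations}

In this section, we set up notation, mostly following \cite{EM15}. The matrix $B_0$ is any real symmetric matrix. We write
$$
b_i\defined s_i^TB_is_i,\qquad d_i\defined s_i^Ty_i,\qquad V_i\defined I-\frac{s_iy_i^T}{d_i},
$$
and $h_i\defined y_i^TB_i^{-1}y_i$ when $B_i$ is nonsingular. We always assume $d_i\ne0$, and we drop the subscripts when discussing a single update. Let $S_k\defined(s_0\ \cdots\ s_k)$ and $Y_k\defined(y_0\ \cdots\ y_k)$. Let $L_k$ and $D_k$ be the strictly lower triangular and diagonal parts of $S_k^TY_k$, and set
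$$
\bar L_k\defined L_k+D_k,\qquad A_k\defined S_k^TB_0S_k,\qquad \Psi_k\defined\begin{pmatrix}B_0S_k&Y_k\end{pmatrix}.
$$

\subsection{The DFP update}
The DFP update replaces $B$ by $V^TBV+yy^T/d$. By \cite{EJM}, the result of $k+1$ such updates is $\widehat B_{k+1}\defined B_0+\Psi_k\widehat M_k\Psi_k^T$, where
\begin{equation}\label{eq:dfp}
\widehat M_k\defined\begin{pmatrix}0&-\bar L_k^{-T}\\-\bar L_k^{-1}&\bar L_k^{-1}(D_k+A_k)\bar L_k^{-T}\end{pmatrix}.
\end{equation}
Multiplying out shows that $\widehat B_{k+1}$ is affine in $B_0$.

\subsection{The Broyden class}
The Broyden update with parameter $\phi\in\Re$ is $1-\phi$ times the BFGS update plus $\phi$ times the DFP update. The matrix $J\defined B-Bss^TB/b$ satisfies $Js=0$, and hence $V^TJV=J$. The update can therefore be written as
\begin{equation}\label{eq:broyden}
B_+=V^T\Big(B-\frac{1-\phi}{b}Bss^TB\Big)V+\frac{yy^T}{d}.
\end{equation}
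The representation in \cite{EM15}, and in \cite{DEM} when no step is an SR1 step, is \eqref{eq:compact} with
\begin{equation}\label{eq:EM}
M_k=\begin{pmatrix}-A_k+\Gamma_k&-L_k+\Gamma_k\\-L_k^T+\Gamma_k&D_k+\Gamma_k\end{pmatrix}^{-1},
\qquad
\Gamma_k\defined\diag\Big(\frac{-\phi_ib_id_i}{(1-\phi_i)d_i+\phi_ib_i}\Big).
\end{equation}
The entries of $\Gamma_k$ involve $b_i$, and they are unbounded as $\phi_i$ approaches the SR1 value $d_i/(d_i-b_i)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Broyden class in weighted form}

In this section, we replace $\phi$ by two \emph{weights} $p$ and $q$. When $\Delta\defined pb+qd\ne0$, define
\begin{equation}\label{eq:weighted}
\U_{p,q}(B,s,y)\defined V^T\Big(B-\frac{p}{\Delta}Bss^TB\Big)V+\frac{yy^T}{d}.
\end{equation}
This matrix maps $s$ to $y$ and depends on the weights only through their ratio. For $b\neq0$ it equals \eqref{eq:broyden} with $\phi=qd/\Delta$. Conversely, every update \eqref{eq:broyden} is obtained by taking
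\begin{equation}\label{eq:phi-weights}
(p,q)=\big((1-\phi)d,\ \phi b\big),
\end{equation}
for which $\Delta=bd$. The weights $(1,0)$, $(0,1)$, $(-1,1)$, and $(1,1)$ give the BFGS, DFP, SR1, and Hoshino \cite{Hoshino} updates.

We need two facts about a single update. The first is the classical duality of the Broyden class, written in terms of weights. Its proof shifts $B$ by a rank-one matrix before updating; shifts of this kind appear in \cite{DW}.

\begin{lemma}\label{lem:dual}
Let $B$ be nonsingular, $\Delta\ne0$, $B_+=\U_{p,q}(B,s,y)$, and $\Delta^*\defined qh+pd$. Then $\det B_+=(\Delta^*/\Delta)\det B$. If $\Delta^*\ne0$, then $B_+^{-1}=\U_{q,p}(B^{-1},y,s)$.
\end{lemma}

\begin{proof}
By continuity in the weights, we may assume $p\ne0$ and $\Delta^*\ne0$. Let $\tilde B=B+q\,yy^T/(pd)$. Since $V^Ty=0$ and $s^T\tilde Bs=\Delta/p$, the matrix $B_+$ is the BFGS update of $\tilde B$. The standard BFGS identities \cite[Chapter 6]{NW} are
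$$
\det B_+=\frac{d}{s^T\tilde Bs}\det\tilde B,\qquad B_+^{-1}=V\tilde B^{-1}V^T+\frac{ss^T}{d}.
$$
They are identities of rational functions, so they do not require definiteness. Now substitute $\det\tilde B=\Delta^*\det B/(pd)$ and $\tilde B^{-1}=B^{-1}-(q/\Delta^*)B^{-1}yy^TB^{-1}$.
\end{proof}

\begin{lemma}\label{lem:border}
Let $B=E-UK^{-1}W$ be symmetric, and let
$$
K_+\defined\begin{pmatrix}K&Ws\\p\,s^TU&p\,s^TEs+qd\end{pmatrix}.
$$
Then $\det K_+=\Delta\det K$. If $\Delta\ne0$, then
$$
\U_{p,q}(B,s,y)=V^TEV+\frac{yy^T}{d}-V^T\begin{pmatrix}U&Es\end{pmatrix}K_+^{-1}\begin{pmatrix}W\\p\,s^TE\end{pmatrix}V.
$$
\end{lemma}

\begin{proof}
The Schur complement of $K$ in
$$
\begin{pmatrix}K&Ws&W\\p\,s^TU&p\,s^TEs+qd&p\,s^TE\\U&Es&E\end{pmatrix}
\qquad\text{is}\qquad
\begin{pmatrix}\Delta&p\,s^TB\\Bs&B\end{pmatrix}.
$$
This gives the determinant. Eliminating $\Delta$ as well shows that the Schur complement of $K_+$ is $B-(p/\Delta)Bss^TB$. Substitute this into \eqref{eq:weighted}.
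\end{proof}

\subsection{An explicit $M_k$}
Define
\begin{equation}\label{eq:TGF}
\begin{aligned}
T_k&\defined\bar L_k^{-T}D_k,&\qquad G_k&\defined T_k^T\big(A_k+L_kD_k^{-1}L_k^T\big)T_k,\\
F_k&\defined\begin{pmatrix}I\\\bar L_k^{-1}(L_k^T-A_k)\end{pmatrix}T_k,&\qquad X_k&\defined\Psi_kF_k.
\end{aligned}
\end{equation}
These matrices do not depend on the weights, and $G_k$ and $X_k$ are affine in $B_0$. (The middle factor of $G_k$ is the matrix used in \cite{BNS} to factor the BFGS representation.)

\begin{theorem}\label{thm:rep}
Let $B_0$ be symmetric, let $d_0,\dots,d_k$ be nonzero, and let $p_i$ and $q_i$ be any real numbers. Set $P_k\defined\diag(p_0,\dots,p_k)$, $Q_k\defined\diag(q_0,\dots,q_k)$, and
$$
K_k\defined P_kG_k+Q_kD_k\in\Re^{(k+1)\times(k+1)}.
$$
The updates $B_{i+1}=\U_{p_i,q_i}(B_i,s_i,y_i)$, $0\le i\le k$, are all defined if and only if every leading principal minor of $K_k$ is nonzero. In that case $\det K_k=\prod_{i=0}^k(p_ib_i+q_id_i)$, and \eqref{eq:compact} holds with
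\begin{equation}\label{eq:M}
M_k=\widehat M_k-F_kK_k^{-1}P_kF_k^T.
\end{equation}
That is,
\begin{equation}\label{eq:B}
B_{k+1}=\widehat B_{k+1}-X_kK_k^{-1}P_kX_k^T.
\end{equation}
\end{theorem}

\begin{proof}
We first derive recurrences for $\widehat B_{k+1}$, $X_k$, and $G_k$, and then argue by induction. Let
$$
Z_k\defined\begin{pmatrix}I-S_k\bar L_k^{-T}Y_k^T\\D_k\bar L_k^{-T}Y_k^T\end{pmatrix},\qquad
C_k\defined\begin{pmatrix}S_kT_k\\L_k^TT_k\end{pmatrix},\qquad
\mathcal B_k\defined\begin{pmatrix}B_0&0\\0&D_k^{-1}\end{pmatrix}.
$$
Multiplying out and comparing with \eqref{eq:dfp} and \eqref{eq:TGF} gives
\begin{equation}\label{eq:gram}
\widehat B_{k+1}=Z_k^T\mathcal B_kZ_k,\qquad X_k=Z_k^T\mathcal B_kC_k,\qquad G_k=C_k^T\mathcal B_kC_k.
\end{equation}
For $k=-1$ we take $Z_{-1}=I$ and $\mathcal B_{-1}=\widehat B_0=B_0$. The remaining matrices are then empty, and $\det K_{-1}=1$.

The last column of the upper triangular matrix $\bar L_k^T$ consists of $Y_{k-1}^Ts_k$ followed by $d_k$. Back substitution therefore yields
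$$
\bar L_k^{-T}Y_k^T=\begin{pmatrix}\bar L_{k-1}^{-T}Y_{k-1}^TV_k\\y_k^T/d_k\end{pmatrix},\qquad
T_k=\begin{pmatrix}T_{k-1}&-\bar L_{k-1}^{-T}Y_{k-1}^Ts_k\\0&1\end{pmatrix}.
$$
Together with $L_k^TT_k=D_k-D_kT_k$, this gives
$$
Z_k=\begin{pmatrix}Z_{k-1}V_k\\y_k^T\end{pmatrix},\qquad
C_k=\begin{pmatrix}C_{k-1}&Z_{k-1}s_k\\0&0\end{pmatrix}.
$$
Substituting into \eqref{eq:gram}, we obtain $\widehat B_{k+1}=V_k^T\widehat B_kV_k+y_ky_k^T/d_k$ and
\begin{equation}\label{eq:rec}
X_k=V_k^T\begin{pmatrix}X_{k-1}&\widehat B_ks_k\end{pmatrix},\qquad
G_k=\begin{pmatrix}G_{k-1}&X_{k-1}^Ts_k\\s_k^TX_{k-1}&s_k^T\widehat B_ks_k\end{pmatrix}.
\end{equation}
In particular, the leading principal submatrices of $K_k$ are $K_0,\dots,K_k$.

The theorem is trivial for $k=-1$. Suppose that it holds for $k-1$ and that $B_k$ is defined. Apply Lemma~\ref{lem:border} to $B_k$ with $E=\widehat B_k$, $U=X_{k-1}$, $K=K_{k-1}$, and $W=P_{k-1}X_{k-1}^T$. By \eqref{eq:rec}, $K_+=K_k$. Hence $\det K_k=(p_kb_k+q_kd_k)\det K_{k-1}$, and $B_{k+1}$ is defined exactly when $\det K_k\ne0$. In that case, by the recurrences, the formula of Lemma~\ref{lem:border} is \eqref{eq:B}.
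\end{proof}

If the weights do not depend on $B_0$, then \eqref{eq:B} is a closed form of order $k+1$.

Self-scaled updates $B_{i+1}=\U_{p_i,q_i}(\tau_iB_i,s_i,y_i)$ with $\tau_i\neq0$ are covered as well. Since $\U_{p,q}(cB,s,cy)=c\,\U_{p,q}(B,s,y)$, it suffices to apply Theorem~\ref{thm:rep} with $\tau_0\cdots\tau_kB_0$ in place of $B_0$ and $\tau_{i+1}\cdots\tau_ky_i$ in place of $y_i$.

\subsection{Inverses and eigenvalues}
Let a star mark the matrices of Theorem~\ref{thm:rep} formed from $(B_0^{-1},Y_k,S_k,Q_k,P_k)$ in place of $(B_0,S_k,Y_k,P_k,Q_k)$.

\begin{corollary}\label{cor:inv}
Suppose $B_0$ is nonsingular and the updates are defined. Then
$$
\det B_{k+1}=\det B_0\,\frac{\det K_k^*}{\det K_k}.
$$
If this number is nonzero, then $B_{k+1}^{-1}=B_0^{-1}+\Psi_k^*M_k^*(\Psi_k^*)^T$, even if some of $B_1,\dots,B_k$ are singular.
\end{corollary}

\begin{proof}
If all leading principal minors of $K_k^*$ are nonzero, both claims follow by induction from Lemma~\ref{lem:dual} and Theorem~\ref{thm:rep}. These minors are polynomials in the weights, and they are nonzero at $P_k=I$, $Q_k=0$. They are therefore nonzero for a dense set of weights, and the claims follow by continuity.
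\end{proof}

When $B_0=\gamma I$, the eigenvalues of $B_{k+1}$ can be computed from \eqref{eq:M} and a QR factorization of $\Psi_k$, by the method of Burdakov et al.\ described in \cite[Section 4]{EM15}. Formula \eqref{eq:B} also shows how they depend on the update. Any two Broyden-class matrices built from the same data differ by a matrix with range in that of $X_k$, and so of rank at most $k+1$. If $B_0$ is positive definite and all $d_i$, $p_i$, and $q_i$ are positive, then $G_k$ is positive semidefinite and $K_k^{-1}P_k=(G_k+P_k^{-1}Q_kD_k)^{-1}$. In that case every eigenvalue of $B_{k+1}$ is a nondecreasing function of each ratio $q_i/p_i$.

\subsection{Computing the weights}
If the $\phi_i$ are prescribed, then the weights \eqref{eq:phi-weights} involve the $b_i$. These can be read off from a damped symmetric elimination on $G_k$, whose rows we index from $0$.

\bigskip

\noindent\textbf{Algorithm 1.} Weights for prescribed $\phi_0,\dots,\phi_k$.

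\medskip

$G\gets G_k$;

\textbf{for} $i=0:k$

\quad $b_i\gets G_{ii}$; \quad $p_i\gets(1-\phi_i)d_i$; \quad $q_i\gets\phi_ib_i$;

\quad $G_{jl}\gets G_{jl}-(1-\phi_i)G_{ji}G_{il}/b_i$ \ for all $j,l>i$;

\textbf{end}

\bigskip

To verify this, apply Gaussian elimination to $K_k$. We claim that after $i$ steps, for any values of the weights with index at least $i$, the trailing block equals that of $P_kG+Q_kD_k$, with $G$ as at the start of pass $i$. If so, the next pivot is $p_iG_{ii}+q_id_i$. By Theorem~\ref{thm:rep} it is also $p_ib_i+q_id_i$, so $G_{ii}=b_i$. With the chosen weights, $p_i/(p_ib_i+q_id_i)=(1-\phi_i)/b_i$, and the next elimination step gives the claim for $i+1$. Using symmetry, the loop takes $k^3/3+O(k^2)$ flops.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The order of a closed form for $B_{k+1}$}

In this section, we show that outside the family \eqref{eq:family} a loop such as Algorithm~1 cannot be replaced by a closed form of moderate order.

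\subsection{Affine-invariant rules}
A change of variables with matrix $C$ sends $(B,s,y)$ to $(C^TBC,C^{-1}s,C^Ty)$. If $B$ is positive definite, we can reduce it to $I$, after which $s$ and $y$ are determined up to an orthogonal transformation by their inner products. An affine-invariant choice of $\phi$ from $(B,s,y)$ is therefore a function of $b$, $h$, and $d$.

Only functions that are rational in $(b,h)$ need to be considered. Indeed, for positive $b,h,d$ with $bh>d^2$, take $s=e_1$, $y=de_1$, and
$$
B=\diag\left(\begin{pmatrix}b&1\\1&h/(bh-d^2)\end{pmatrix},\,I\right).
$$
Then $y^TB^{-1}y=h$ and $(B_+)_{22}=B_{22}-(1-\phi)/b$. So a rational formula for even one update, valid for all positive definite $B$, forces $\phi$ to be rational in $(b,h)$. (If $bh=d^2$, the update does not depend on $\phi$.) Clearing denominators and common factors in \eqref{eq:phi-weights} leads to the following definition.

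For a given $d>0$, a \emph{rule} is a pair of coprime real polynomials $p(b,h)$ and $q(b,h)$ such that neither $pb+qd$ nor $qh+pd$ is the zero polynomial. Its \emph{degree} $\delta$ is the larger of the total degrees of $p$ and $q$. The coefficients may depend on $d$ in any way. The only rational $\phi$ excluded is $d^2/(d^2-bh)$, which by Lemma~\ref{lem:dual} makes every updated matrix singular.

The rules of degree zero give \eqref{eq:family}. A fixed $\phi\notin\{0,1\}$ has degree one by \eqref{eq:phi-weights}. Other rules of degree one are the fixed nontrivial combinations of the inverse BFGS and DFP updates, with weights $(\tau h,(1-\tau)d)$, and those of the DFP and SR1 updates used in \cite{RN}, with weights $((\tau-1)d,\,d-\tau b)$.

\subsection{Counting poles}
We will let $B_0$ move along a line with parameter $t$ and count the poles of $B_{k+1}$. For $z\in\mathbb C\cup\{\infty\}$, let $\zeta=t-z$, or $\zeta=1/t$ if $z=\infty$. A nonzero scalar, vector, or matrix rational function $A(t)$ has an expansion
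$$
A=\lc_z(A)\,\zeta^{-\nu_z(A)}+(\text{higher powers of }\zeta),\qquad \lc_z(A)\ne0.
$$
This defines the \emph{pole order} $\nu_z(A)$, which is negative at a zero, and the \emph{leading coefficient} $\lc_z(A)$. We set $\nu_z(0)=-\infty$. The pole order of a sum of two terms is at most the larger of their orders, with equality if the orders differ. A nonzero scalar function $g$ has as many zeros as poles:
\begin{equation}\label{eq:product}
\sum_z\nu_z(g)=0.
\end{equation}
For scalar functions $p$ and $q$, not both zero, and for any $A$, define
$$
\deg(p:q)\defined\sum_z\max\{\nu_z(p),\nu_z(q)\},\qquad
\deg A\defined\sum_z\max\{\nu_z(A),0\}.
$$
For a scalar function in lowest terms, $\deg$ is the larger of the degrees of the numerator and denominator. If $A$ is symmetric, then
\begin{equation}\label{eq:scalar}
\deg A=\deg(x^TAx)\quad\text{for almost all }x\in\Re^n,
\end{equation}
since it suffices that $x^T\lc_z(A)x\ne0$ at the finitely many poles.

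Call a real symmetric rational matrix $B(t)$ a \emph{secant curve} if it is not constant, $\det B\not\equiv0$, and $B(t)\bar s=\bar y$ for some nonzero constant real vectors $\bar s$ and $\bar y$. The last condition gives $\nu_z(B)\ge0$ for every $z$, so $\deg B=\sum_z\nu_z(B)\ge1$. The inverse of a secant curve is a secant curve.

In the rest of this subsection, $n\ge3$ and $d>0$ are fixed. The phrase ``almost all pairs'' refers to surface measure on $\{(s,y)\in\Re^{2n}:s^Ty=d\}$. All the conditions we impose are semialgebraic. By Fubini's theorem, it suffices to verify such a condition for almost all $s$ and then for almost all $y$ in the hyperplane $s^Ty=d$, or with the roles of $s$ and $y$ exchanged.

\begin{lemma}\label{lem:generic}
Let $C_1$ and $C_2$ be nonzero complex symmetric matrices.
\begin{enumerate}
\item[(a)] If $s\neq 0$ and $C_2$ is not a multiple of $ss^T$, then $y^TC_2y$ is not constant on the hyperplane $s^Ty=d$.
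\item[(b)] If $g$ is a nonzero polynomial in two variables, then $g(s^TC_1s,y^TC_2y)\ne0$ for almost all pairs.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y^TC_2y=c$ on the hyperplane, then $C_2=c\,ss^T/d^2$ by homogeneity. This proves (a). For almost all $s$, the polynomial $g(s^TC_1s,\cdot\,)$ is nonzero and $C_2$ is not a multiple of $ss^T$. By (a), $y^TC_2y$ then avoids the finitely many roots of this polynomial for almost all $y$.
\end{proof}

The next lemma shows that the degree of the weights adds to the degree of the matrix, however the weights are chosen.

\begin{lemma}\label{lem:add}
Let $B$ be a secant curve. For almost all pairs, the following holds: for all real rational functions $p(t)$ and $q(t)$ with $\Delta=pb+qd\not\equiv0$,
$$
\deg\U_{p,q}(B,s,y)\ \ge\ \deg B+\deg(p:q).
$$
\end{lemma}

\begin{proof}
We first choose the pair, and then prove an inequality at each point $z$. Let $u\defined V^TBs=Bs-by/d$ and $J=B-Bss^TB/b$. We claim that almost all pairs have three properties.

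\smallskip

(i) \emph{$\nu_z(b)=\nu_z(B)$ at every pole $z$ of $B$, and $\nu_z(Bs)=\nu_z(B)$ at every $z$.}
At the finitely many poles, it suffices that $s^T\lc_z(B)s\ne0$. At the other points $\nu_z(B)=0$, and it suffices that the constant $\bar s^TBs=\bar y^Ts$ is nonzero. Both hold for almost all $s$. Fix such an $s$. Then $b\not\equiv0$, and $J$ has rank $n-1$, so $J\neq0$.

\smallskip

(ii) \emph{$\nu_z(u)=\nu_z(B)$ at every $z$.}
The kernel of $V^T$ is spanned by $y$, so it suffices that $y$ is not a complex multiple of any $\lc_z(Bs)$. Write the first three entries of $Bs$ over a common denominator, with numerators of degree at most $c$. The homogeneous polynomials of degree $j$ in three variables form a space of dimension $(j+1)(j+2)/2$, which exceeds $cj+1$ for large $j$. Hence some nonzero homogeneous polynomial $g$ satisfies $g(B(t)s)\equiv0$. By homogeneity, $g$ vanishes on all multiples of every $\lc_z(Bs)$. Also by homogeneity, $g$ does not vanish identically on the hyperplane $s^Ty=d$. So $g(y)\ne0$ for almost all $y$.

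\smallskip

(iii) \emph{At every pole $z$ of $B$, the matrix $\lc_z(J)$ is not a multiple of $\lc_z(u)\lc_z(u)^T$.}
The matrix $J$ does not depend on $y$. By (i) and (ii), the property can fail only if the range of $\lc_z(J)$ is a line containing $\lc_z(u)=\lc_z(Bs)-\lc_z(b)y/d$. This confines $y$ to an affine line, which is a null set in a hyperplane of dimension $n-1\ge2$.

\smallskip

Now let $B_+=\U_{p,q}(B,s,y)$ and $R\defined\Delta\,(B_+-yy^T/d)$. Since $V^TBV=J+uu^T/b$,
\begin{equation}\label{eq:R}
R=\Delta\,V^TBV-p\,uu^T=\Delta J+\frac{qd}{b}\,uu^T.
\end{equation}
Fix $z$, write $\nu=\nu_z$, and put $\beta=\nu(B)\ge0$ and $m=\max\{\nu(p),\nu(q)\}$. We show that
\begin{equation}\label{eq:local}
\max\{\nu(\Delta),\nu(R)\}\ge\beta+m.
\end{equation}

Suppose $\beta=0$. We may assume $\nu(\Delta)<m$. Since $qd=\Delta-pb$ and $\nu(b)\le0$, the inequality $\nu(p)<m$ would imply $\nu(q)<m$. Hence $\nu(p)=m$. By (ii), $\nu(p\,uu^T)=m$, whereas $\nu(\Delta V^TBV)<m$. The first expression in \eqref{eq:R} gives $\nu(R)=m$.

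Suppose $\beta>0$, so that $\nu(b)=\beta$. If $\nu(p)=m$, then $\nu(pb)>\nu(qd)$ and $\nu(\Delta)=\beta+m$. Otherwise $\nu(q)=m$, and by (ii) the term $(qd/b)uu^T$ has order $\beta+m$. By (iii), its leading coefficient cannot cancel against that of $\Delta J$. The second expression in \eqref{eq:R} gives $\nu(R)\ge\beta+m$. This proves \eqref{eq:local}.

Since $B_+s=y$, we have $\nu(B_+)\ge0$, and so $\nu(B_+-yy^T/d)\le\nu(B_+)$. Thus $\nu(\Delta)+\nu(B_+)$ is at least the left side of \eqref{eq:local}:
$$
\nu_z(\Delta)+\nu_z(B_+)\ge\nu_z(B)+\max\{\nu_z(p),\nu_z(q)\}.
$$
Sum over $z$ and apply \eqref{eq:product} to $\Delta$.
\end{proof}

It remains to bound the degree of the weights that a rule produces. For a secant curve, let
$$
\mu(B)\defined\min\{\deg B,\deg B^{-1}\}\ge1.
$$

\begin{lemma}\label{lem:grow}
Let $B$ be a secant curve, and consider a rule of degree $\delta$. For almost all pairs, the update $B_+$ given by the rule is defined, is a secant curve, and satisfies $\mu(B_+)\ge(1+\delta)\mu(B)$.
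\end{lemma}

\begin{proof}
Let $H=B^{-1}$, so that $b=s^TB(t)s$ and $h=y^TH(t)y$. Let $\Sigma$ be the finite nonempty set of points at which $B$ or $H$ has a pole.

First let $z\in\Sigma$, and let $g$ be a nonzero polynomial in two variables. Let $w$ be the largest value of $i\nu_z(B)+j\nu_z(H)$ over the monomials $b^ih^j$ of $g$, and let $g_z$ be the sum of the terms of $g$ attaining it. Then $\nu_z(g(b,h))\le w$, and the coefficient of $\zeta^{-w}$ in $g(b,h)$ is
$$
g_z\big(s^T\lc_z(B)s,\ y^T\lc_z(H)y\big).
$$
By Lemma~\ref{lem:generic}(b), $\nu_z(g(b,h))=w$ for almost all pairs. Taking $g=pb+qd$ and $g=qh+pd$ shows that $\Delta\not\equiv0$ and $\Delta^*\not\equiv0$. Next, one of $p$ and $q$ contains a monomial $b^ih^j$ with $i+j=\delta$. Fix this monomial and take $g$ to be that polynomial. Regarding $p$ and $q$ as functions of $t$, we get
\begin{equation}\label{eq:onSigma}
\max\{\nu_z(p),\nu_z(q)\}\ge i\nu_z(B)+j\nu_z(H)\qquad(z\in\Sigma).
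\end{equation}

Now consider the points outside $\Sigma$, where $b$ and $h$ are finite. Being coprime, the polynomials $p$ and $q$ have finitely many common zeros in $\mathbb C^2$. For almost all $s$, the function $b(t)$ is not constant, by \eqref{eq:scalar}. Then only finitely many $z\notin\Sigma$ make $b(z)$ the first coordinate of a common zero. At each of them $H(z)$ is nonsingular, because $B(z)H(z)=I$. By Lemma~\ref{lem:generic}(a), for almost all $y$ none of the corresponding values $h(z)$ is the second coordinate of a common zero. Hence
\begin{equation}\label{eq:offSigma}
\max\{\nu_z(p),\nu_z(q)\}=0\qquad(z\notin\Sigma).
\end{equation}
Summing \eqref{eq:onSigma} and \eqref{eq:offSigma} gives $\deg(p:q)\ge i\deg B+j\deg H\ge\delta\mu(B)$.

By Lemma~\ref{lem:dual}, $\det B_+\not\equiv0$ and $B_+^{-1}=\U_{q,p}(H,y,s)$. Applying Lemma~\ref{lem:add} to both $B$ and $H$, we obtain, for almost all pairs,
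$$
\deg B_+\ge\deg B+\delta\mu(B),\qquad \deg B_+^{-1}\ge\deg H+\delta\mu(B).
$$
In particular, $B_+$ is not constant. Since $B_+s=y$, it is a secant curve.
\end{proof}

\subsection{The lower bound}
Fix positive numbers $d_0,\dots,d_k$, and let step $i$ use a rule of degree $\delta_i$. Consider a list of pairs with $s_i^Ty_i=d_i$ for which the updates are defined for some $B_0$. Then $B_{k+1}$ is a rational function of the entries of $B_0$, and we read \eqref{eq:closed} as an identity of rational functions, with $\det K\not\equiv0$. Order zero means $B_{k+1}=E$. Let $N_k$ be the least $N$ such that every such list has a closed form of order at most $N$. Define $N_k^\gamma$ in the same way with $B_0$ restricted to the matrices $\gamma I$.

\begin{theorem}\label{thm:lower}
If $n\ge3$, then
$$
N_k\ \ge\ \prod_{i=0}^k(1+\delta_i)-1\qquad\text{and}\qquad N_k^\gamma\ \ge\ \prod_{i=1}^k(1+\delta_i)-1.
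$$
More precisely, in either setting there is a dense set of lists of pairs with the following property. If \eqref{eq:closed} holds with $K$ of order $N$, and the entries of $E$, $U$, $K$, and $W$ are polynomials in $B_0$ of degree at most $r$, then $r(N+1)$ is at least the corresponding product.
\end{theorem}

\begin{proof}
Suppose \eqref{eq:closed} holds with such entries. For $x\in\Re^n$,
$$
x^TB_{k+1}x=\det\begin{pmatrix}K&Wx\\x^TU&x^TEx\end{pmatrix}\Big/\det K
$$
is a quotient of polynomials in $B_0$ of degree at most $r(N+1)$. This remains true in lowest terms. At any $B_0$ where the updates are defined, they express the same function as a quotient whose denominator is nonzero there, so the reduced denominator is also nonzero there. We may therefore restrict the reduced quotient to any line $B_0(t)$ on which the updates are defined for all but finitely many $t$. By \eqref{eq:scalar},
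\begin{equation}\label{eq:degbound}
\deg B_{k+1}(t)\le r(N+1).
\end{equation}

For general $B_0$, take $B_0(t)=\diag(t,1,\dots,1)$, which is a secant curve. Choose the pairs one after another by Lemma~\ref{lem:grow}. This gives $\deg B_{k+1}\ge\prod_{i=0}^k(1+\delta_i)$.

For scalar initial matrices, take $B_0(t)=tI$. By Lemma~\ref{lem:generic}(b) with $C_1=C_2=I$, for almost all first pairs both $\Delta$ and $\Delta^*$ are nonzero at $t=1$. Then $B_1(t)$ is defined and $\det B_1\not\equiv0$. Moreover, $B_1s_0=y_0$, and $B_1x=tx$ for a nonzero $x$ orthogonal to $s_0$ and $y_0$. So $B_1$ is a secant curve, and Lemma~\ref{lem:grow} applied to the remaining steps gives $\deg B_{k+1}\ge\prod_{i=1}^k(1+\delta_i)$.

In both cases each choice excludes only a null set, so the lists obtained are dense. Comparison with \eqref{eq:degbound} finishes the proof; the bounds on $N_k$ and $N_k^\gamma$ are the case $r=1$.
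\end{proof}

\begin{corollary}\label{cor:class}
Let $n\ge3$, and suppose that a rule is given for each $d>0$ and is used at every step. The following are equivalent.
\begin{enumerate}
\item[(a)] $\phi=qd/(pb+qd)$, where $p$ and $q$ depend only on $d$.
\item[(b)] $N_k\le k+1$ for all $k$ and all positive $d_0,\dots,d_k$.
\item[(c)] For some $k$, we have $N_k^\gamma<2^k-1$ for all positive $d_0,\dots,d_k$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:rep}, (a) implies (b), and it implies (c) with $k=3$. If (a) fails, the rule has positive degree for some $d$. Theorem~\ref{thm:lower} with every $d_i=d$ then shows that (b) and (c) fail.
\end{proof}

The degree bound has a consequence that does not refer to the format \eqref{eq:closed}; the argument is that of Kung \cite{Kung}. Start from $\gamma$ and any quantities independent of $\gamma$. One arithmetic operation at most adds the degrees of its operands, so $j$ rounds of parallel arithmetic operations produce functions of degree at most $2^j$. Thus, for rules of positive degree, the pairs of Theorem~\ref{thm:lower}, and almost all $x$, any straight-line program for $x^TB_{k+1}x$ needs at least $k$ rounds. For rules of degree zero, $O(\log n+\log^2k)$ rounds suffice by \eqref{eq:B}, since a matrix of order $m$ can be inverted in $O(\log^2m)$ rounds \cite{Csanky}.

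\subsection{Exact orders}
The lower bound is attained in the settings of \cite{EM15} and \cite{DEM}, and the order $k+1$ in Theorem~\ref{thm:rep} cannot in general be reduced.

\begin{theorem}\label{thm:exact}
\emph{(a)} Let $n\ge3$, and let $\phi_0,\dots,\phi_k$ be prescribed real numbers different from $0$ and $1$. Then
$$
N_k=2^{k+1}-1\qquad\text{and}\qquad N_k^\gamma=2^k-1.
$$
\emph{(b)} Suppose every rule has degree zero, and let $\kappa$ be the number of indices with $p_i\ne0$. Then $N_k\le\kappa$, with equality if $n\ge k+2$.
\end{theorem}

\begin{proof}
Suppose $B_i$ has a closed form of order $N$. Its DFP update has one of order $N$: replace $(E,U,W)$ by $(V^TEV+yy^T/d,\,V^TU,\,WV)$. By Lemma~\ref{lem:border}, any update with constant weights, and in particular the BFGS update, has one of order $N+1$.

(a) A linear combination of two closed forms is a closed form whose $K$ is block diagonal. So a step with prescribed $\phi_i$ takes order $N$ to order $2N+1$. The matrix $B_0$ has order zero, which gives $N_k\le2^{k+1}-1$. If $B_0=\gamma I$, then \eqref{eq:broyden} shows that $B_1$ is affine in $\gamma$, which gives $N_k^\gamma\le2^k-1$. The reverse inequalities are Theorem~\ref{thm:lower} with every $\delta_i=1$.

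(b) The upper bound follows from the first paragraph. For the lower bound, take $s_i=e_{i+1}$, $y_i=d_ie_{i+1}$, and
$$
B_0(t)=tI+\sum_{i=0}^k\big(c_is_is_i^T+s_ie_n^T+e_ns_i^T\big)
$$
with constants $c_i$. By induction and \eqref{eq:weighted}, $B_is_i=(t+c_i)s_i+e_n$, and step $i$ changes only row $i+1$, column $i+1$, and the $(n,n)$ entry. This gives
$$
(B_{k+1})_{nn}=t-\sum_{i=0}^k\frac{p_i}{p_i(t+c_i)+q_id_i}.
$$
Choose the $c_i$ so that the $\kappa$ finite poles are distinct. Then $\deg B_{k+1}\ge\kappa+1$, and \eqref{eq:degbound} gives $N_k\ge\kappa$.
\end{proof}

\subsection{The invariance and dimension assumptions}
One might expect exponential order whenever the ratio of the weights depends on $B$. The following two examples show that this is false.

First, fix a nonzero vector $a$ and take $(p,q)=(a^Ty,\,-a^TBs)$. This choice is not affine-invariant. Expanding \eqref{eq:weighted} gives
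$$
B_+=B+\frac1\Delta\begin{pmatrix}Bs&y\end{pmatrix}\begin{pmatrix}-p&-q\\-q&q+(p+q)b/d\end{pmatrix}\begin{pmatrix}Bs&y\end{pmatrix}^T.
$$
Since $\begin{pmatrix}Bs&y\end{pmatrix}^Ta=(-q,p)^T$, we obtain
$$
B_+a=Ba+\frac{p+q}{d}\,y=Ba+\frac{y^Ta-s^TBa}{d}\,y.
$$
By induction, every $B_ia$ is affine in $B_0$. So $Q_k$ is affine in $B_0$, $P_k$ is constant, and \eqref{eq:B} is a closed form of order $k+1$.

Second, let $n=2$ and take the rule $(p,q)=(h-d,\,b-d)$, which has degree one. Here $\Delta=\Delta^*=bh-d^2$, so the update preserves the determinant. Let $v$ be $s_k$ rotated through a right angle. The equation $B_{k+1}s_k=y_k$ forces $B_{k+1}=(y_ky_k^T+\alpha vv^T)/d_k$ for some $\alpha$, and this matrix has determinant $\alpha$. For $B_0=\gamma I$ we get $\alpha=\gamma^2$, and so $N_k^\gamma\le1$ for every $k$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}

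We gave one compact representation for the full Broyden class and identified the affine-invariant updates that have a closed form of subexponential order. They are the updates with constant weights. For a fixed $\phi\notin\{0,1\}$ and $B_0=\gamma I$, the smallest closed form has order exactly $2^k-1$, which explains why the representations in \cite{DEM,EM15,LV} are recursive. A limited-memory method can still move continuously from BFGS to DFP without a recursion, by fixing $q/p\in[0,\infty]$ in place of $\phi\in[0,1]$.

The lower bounds concern the size of formulas and the number of parallel rounds; the sequential cost of forming $M_k$ from the inner products remains $O(k^3)$. All results are for exact arithmetic. We have not studied the rounding errors in \eqref{eq:M} or the practical performance of particular weights.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
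\section*{Appendix A}

We show that \eqref{eq:M} agrees with the formula \eqref{eq:EM} of \cite{DEM,EM15} when no step is an SR1 step, that is, when $P_k+Q_k$ is nonsingular. We omit the subscript $k$. By \eqref{eq:phi-weights}, $D+\Gamma=(P+Q)^{-1}PD$. Let
$$
\Xi\defined\begin{pmatrix}D\\D\end{pmatrix},\qquad \Theta\defined D^{-1}(P+Q)^{-1}P.
$$
The matrix inverted in \eqref{eq:EM} is
$$
\begin{pmatrix}-A-D&-\bar L\\-\bar L^T&0\end{pmatrix}+\begin{pmatrix}D+\Gamma&D+\Gamma\\D+\Gamma&D+\Gamma\end{pmatrix}=\widehat M^{-1}+\Xi\Theta\Xi^T.
$$
From \eqref{eq:dfp} and \eqref{eq:TGF}, we have $\widehat M\Xi=-F$ and
$$
\Xi^T\widehat M\Xi=T^T(A+D-\bar L-\bar L^T)T=T^T(A+LD^{-1}L^T-\bar LD^{-1}\bar L^T)T=G-D.
$$
Hence $I+\Theta\Xi^T\widehat M\Xi=D^{-1}(P+Q)^{-1}K$, and the Sherman-Morrison-Woodbury formula gives
$$
\big(\widehat M^{-1}+\Xi\Theta\Xi^T\big)^{-1}=\widehat M-F\big(I+\Theta\Xi^T\widehat M\Xi\big)^{-1}\Theta F^T=\widehat M-FK^{-1}PF^T.
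$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
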